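\documentclass[prl,amsfonts,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Lie}{{\cal L}}

\begin{document}

\title{Brane tension can enhance the graviton emission of a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the graviton modes of a static black hole on a thin,
tense, codimension-two brane, for every deficit angle and in every
dimension $D\ge4$. They include an infinite tower of states (four
states if $D=4$) that is absent from the round-sphere counting used
in earlier calculations. We show that as the tension goes to zero
the gray-body factors of these states become exactly those of the
two bending fields of a probe brane. The graviton power at small
positive tension is therefore strictly larger than at zero tension,
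contrary to the accepted result. In six dimensions the excess is
more than a quarter of the published zero-tension power. At fixed
horizon size, soft graviton emission is enhanced if and only if the
deficit angle is less than $\pi$.
\end{abstract}

\maketitle

If gravity becomes strong at a low scale because of large extra
dimensions \cite{add}, small black holes can form on our brane, and
part of their mass will be lost to gravitons in the bulk. This loss
is known accurately when the brane has no tension \cite{CCG}. A
tense brane can be treated exactly in codimension two, where it only
cuts a wedge out of the Schwarzschild geometry \cite{KK}. Dai,
Kaloper, Starkman and Stojkovi\'c \cite{DKSS} computed the Hawking
spectra of this solution numerically in $6D$, and concluded that
tension reduces the power sent into the bulk. Al-Binni and Siopsis
then found the angular eigenvalues in closed form \cite{AS1} and
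gave analytic gray-body factors at low and at large imaginary
frequency \cite{AS2}. Fermions and rotation have been included too
\cite{ext}.

The graviton spectrum of \cite{DKSS} rests on the assumption that
the wedge shifts the levels without changing the number of states.
There are reasons to doubt this. Fursaev and Miele \cite{FM} found
four extra spin-2 modes on the conical two-sphere, and showed that
in any dimension the spin-2 heat kernel is discontinuous at zero
deficit angle, which they traced to broken translations. It is also
known that the oscillations of a straight self-gravitating string
are carried by gravitational waves \cite{NI}. Here we solve the mode
problem for the black hole completely. We find the missing states
and their gray-body factors, and show that at small tension they
reverse the conclusion of \cite{DKSS} for gravitons.

We work in $D=n+2\ge4$ dimensions, so that \cite{KK,DKSS} is the
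case $n=4$, and we set the horizon radius to $r_h=1$. The metric is
\begin{align}
ds^2&=-f\,dt^2+\frac{dr^2}{f}+r^2\gamma ,\qquad f=1-x,\quad x=r^{1-n},
\nonumber\\
\gamma&=d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,d\Omega_{n-2}^2 ,
\label{metric}
\end{align}
where $0\le\theta\le\pi/2$ and $\phi$ has period $2\pi B$. The brane
lies at $\theta=0$, and the deficit angle is $2\pi(1-B)$. In $6D$,
$B=1-\lambda/2\pi M_*^4$, with $\lambda$ the tension and $M_*$ the
fundamental scale. We write $z=\sin\theta\,e^{i\phi}$, and say that
a tensor has weight $\mu$ if its polar components are proportional
to $e^{i\mu\phi}$. The allowed weights are $\mu=m/B$ with integer
$m$. Negative $m$ follows by complex conjugation.

As in \cite{CCG,DKSS}, the emitted power is Hawking's mode sum
\be
P(B)=\int_0^\infty\frac{d\omega}{2\pi}\,
\frac{\omega\,G_B(\omega)}{e^{\beta\omega}-1},\qquad
\beta=\frac{4\pi}{n-1},
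\label{power}
\ee
where $G_B$ is the sum of the transmission probabilities of all
independent graviton channels. To count the channels we need a
condition at the brane. For $m=0$ we call a perturbation $h$ regular
if it is smooth when $\phi$ is given period $2\pi$. This keeps the
deficit angle fixed, and makes the $m=0$ sector independent of $B$.
For $m\ne0$ we ask only that $h$ be smooth off the brane and that
\be
|h|+\theta\,|\nabla h|=O(1)\qquad(\theta\to0),
\label{reg}
\ee
and likewise for its $t$ and $r$ derivatives, locally uniformly in
$t,r$. Sizes refer to an orthonormal frame. Perturbations that
differ by $\Lie_\xi g$ with bounded $\xi$ are identified. We will
see that each mode allowed by (\ref{reg}) has a gauge in which it
vanishes on the brane together with its first derivatives, so this
much stronger condition gives the same modes.

We begin with the count on the round sphere. Scalar, transverse
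vector and transverse-traceless tensor harmonics, which we label
$s=0,1,2$, form the representations $[\ell,s]$ of $O(n+1)$ with
$\ell\ge s$. The Lichnerowicz Laplacian $\Delta$ has on them the
eigenvalues \cite{RO}
\be
\Lambda_{\ell,s}=\eta+s(s+n-3),\qquad \eta=\ell(\ell+n-1).
\label{eig}
\ee
We will use the numbers
\begin{align}
a_k&=\binom{k+n-2}{k},\qquad b_j=a_j-a_{j-2},\nonumber\\
c_0&=1,\quad c_1=n-1,\quad c_2=\tfrac12(n+1)(n-2),
\end{align}
with $a_k=0$ for $k<0$. Here $b_j$ is the number of harmonics of
degree $j$ on $S^{n-2}$, and $c_s=b_s$. Polynomials of weight
$\mu\ge0$ on $\mathbb R^{n+1}$ are $z^\mu$ times polynomials in
$|z|^2$ and $n-1$ other coordinates. The harmonic ones are therefore
counted by the series $t^\mu(1-t)^{1-n}$, so weight $\mu$ occurs
$a_{\ell-|\mu|}$ times in $[\ell,0]$. The other multiplicities
follow from the Clebsch-Gordan series
\begin{align}
[\ell,0]\otimes[1,0]&=[\ell+1,0]+[\ell-1,0]+[\ell,1],\nonumber\\
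[\ell,0]\otimes[2,0]&=[\ell+2,0]+[\ell,0]+[\ell-2,0]\nonumber\\
&\quad+[\ell+1,1]+[\ell-1,1]+[\ell,2].
\label{CG}
\end{align}
Put $k=\ell-\mu$. For $\mu\ge1$ the first product contains weight
$\mu$ exactly $a_{k+1}+a_{k-1}+(n-1)a_k$ times. For $\mu\ge2$ the
second contains it
\be
a_{k+2}+a_{k-2}+(n-1)(a_{k+1}+a_{k-1})+\tfrac12n(n-1)a_k
\label{prod}
\ee
times. Subtracting the other terms of (\ref{CG}), the multiplicity
of weight $\mu$ in $[\mu+k,s]$ is
\be
N_{s,k}=c_s a_k\qquad(\mu\ge s).
\label{stable}
\ee
The case $s=2$, $\mu=1$ is exceptional. The first term of
(\ref{prod}) then comes from weight $-1$ and is $a_k$ instead of
$a_{k+2}$, which leaves
\be
c_2a_k-b_{k+2}\qquad(s=2,\ \mu=1).
\label{short}
\ee
For $n=4$, twice (\ref{short}) is the degeneracy $(L-1)(5L+6)$, with
$L=k+1$, that is used in \cite{DKSS} for $|m|=1$ at every $B$. It
cannot hold at every $B$. At $B=1/2$ the space is a $\mathbb Z_2$
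quotient of the sphere, the modes with $m=1$ are the smooth modes of
weight two, and their number is (\ref{stable}).

We now show that (\ref{eig}) and (\ref{stable}) give a complete set
of harmonics for every real $\mu>1$, and so for all $m\ge1$ when
$B<1$. For scalars and vectors the spectra are known
\cite{AS1,DFM}, but it is convenient to treat all three cases at
once. Let $\cS_\mu$ consist of the tensors $z^{\mu-N}\sigma$, where
$\sigma$ is smooth on the round space and has an integer weight $N$
no smaller than its rank. The choice of $N$ does not matter. Indeed,
if the weight of $\sigma$ exceeds its rank, its components in a
coordinate system containing $z,\bar z$ have positive weight, and so
are divisible by $z$. It follows that $\cS_\mu$ is closed under
covariant differentiation and under contraction with background
tensors.

Use the frame made of $e^\pm=d\theta\pm i\sin\theta\,d\phi$ and unit
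covectors along $S^{n-2}$, which is parallel along the $\theta$
lines. Since $e^{\pm i\phi}e^\pm$ are smooth at $\theta=0$, a
component with $p$ more factors $e^+$ than $e^-$ has the form
\be
e^{i\mu\phi}\,\theta^{\mu-p}\times(\text{smooth function of }\theta^2).
\label{fall}
\ee
For rank at most two we have $p\le2$, so these tensors are square
integrable when $\mu>1$. The boundary term in Green's formula for
$\Delta$ is $\theta$ times a sum of Wronskians of like components.
The leading powers cancel in each Wronskian, leaving
$O(\theta^{2\mu-2})\to0$. Thus $\Delta$ is symmetric on $\cS_\mu$.
By (\ref{fall}), boundary terms also vanish in the adjoint relations
between the divergence and the operators $d$ and $\cK$, where
$\cK A$ is the traceless part of $\nabla_{(i}A_{j)}$.

Fix an integer $K\ge0$, and consider scalars, vectors or traceless
symmetric tensors, of rank $q=0,1,2$. For integer $\mu\ge2$, let
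$W_\mu$ be the weight $\mu$ part of the sum of all representations
with $\ell\le\mu+K$ in this space of fields. Each $[\ell,s]$ with
$s\le q$ and $\ell\ge2$ occurs once, so by (\ref{stable}) the
dimension of $W_\mu$ does not depend on $\mu$. Multiplication by $z$
is injective and raises $\ell$ by at most one. Hence
$W_{\mu+1}=zW_\mu$, that is,
\be
W_\mu=z^{\mu-2}W_2 .
\ee
We take this as the definition of $W_\mu\subset\cS_\mu$ for real
$\mu>1$. If ${\cal D}$ is $\Delta$, $d$, $\cK$ or the divergence, and
$w\in W_2$, then $z^{2-\mu}{\cal D}(z^{\mu-2}w)$ is a polynomial in
$\mu$. It lies in the space $W_2$ of the appropriate rank at all
integers $\mu\ge2$, and therefore at all $\mu$. So these operators
act among the $W_\mu$, by matrices polynomial in $\mu$. In the same
way the identity
\be
\det(X-\Delta)\big|_{W_\mu}=
\prod_{k=0}^K\prod_{s=0}^q(X-\Lambda_{\mu+k,s})^{c_sa_k}
\label{det}
\ee
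extends from the integers to all $\mu$. For $\mu>1$, $\Delta$ is
symmetric, so $W_\mu$ has an orthogonal eigenbasis with these
eigenvalues.

It remains to separate the three types. For a scalar harmonic $S$
and a transverse vector harmonic $A$, integration by parts gives
\begin{align}
&\|dS\|^2=\eta\|S\|^2,\qquad
\|\cK dS\|^2=\frac{n-1}{n}\,\epsilon\,\|dS\|^2,\nonumber\\
&\|\cK A\|^2=\frac{\epsilon}{2}\|A\|^2,\qquad
\epsilon\equiv\eta-n=(\ell-1)(\ell+n),
\label{norms}
\end{align}
and the images of orthogonal harmonics are orthogonal. Since
$\ell\ge\mu>1$, the maps $d$ and $\cK$ are injective. They commute
with $\Delta$, and the orthogonal complements of their images in
$W_\mu$ are the transverse fields. Dividing (\ref{det}) for rank $q$
by (\ref{det}) for rank $q-1$, we find exactly $c_sa_k$ harmonics of
type $s$ with $\ell=\mu+k$. With their images under $d$ and $\cK$
they are complete in $L^2$. To see this, note that a smooth field of
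weight $\mu$ supported away from the brane is $z^{\mu-2}$ times a
smooth field of weight two. The latter is a uniform limit of
elements of $W_2$ as $K\to\infty$, and $z^{\mu-2}$ is square
integrable.

Next we check that these harmonics give regular solutions of the
Einstein equations, and that they give all of them. This needs an
argument, because (\ref{fall}) is unbounded when $p=2$ and $\mu<2$.
Define $\cS_\mu$ on spacetime as before, and use coordinates
$z,\bar z,y^a$, with $y^a$ along the brane. For symmetric
$h\in\cS_\mu$ the only terms larger than $\theta^\mu$ are
\be
h_{zz}\simeq z^{\mu-2}C(y),\qquad h_{za}\simeq z^{\mu-1}C_a(y).
\ee
Subtracting $\Lie_\xi g$ with $\xi=z^{\mu-1}C\,dz/(2\mu-2)$ removes
the first. The result is still in $\cS_\mu$, with a new $C_a$, and
$\xi=z^\mu C_a\,dy^a/\mu$ then removes the second without restoring
the first. Cutting off both covectors away from the brane, we have
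\be
h=\hat h+\Lie_\xi g,\quad \xi=O(\theta^{\mu-1}),\quad
\nabla^i\hat h=O(\theta^{\mu-i}).
\label{split}
\ee
For $\mu>1$ the vector $\xi$ vanishes on the brane, and so do
$\hat h$ and $\nabla\hat h$. Thus $\hat h$ changes neither the
deficit angle, nor the induced metric, nor the vanishing extrinsic
curvature. If $h$ solves the linearized vacuum equations off the
brane, $\hat h$ is a regular solution that also satisfies the
conditions at a pure tension brane.

Let $\cE$ be the linearized Einstein operator, and
$\langle\cdot,\cdot\rangle$ the spacetime integral of the
contraction of two tensors, the first one conjugated. Take
$h,\tau\in\cS_\mu$, with $\tau$ compactly supported in $t,r$. We
have $\cE h=\cE\hat h=O(\theta^{\mu-2})$. By the Bianchi identity,
its pairing with the gauge part of $\tau$ is a boundary term
$O(\theta^{2\mu-2})$, which vanishes. Therefore
\be
\langle\cE h,\tau\rangle=\langle\cE\hat h,\hat\tau\rangle
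=\langle\hat h,\cE\hat\tau\rangle=\langle h,\cE\tau\rangle .
\label{sym}
\ee
Each harmonic defines a sector, made of the tensors built from it
and its derivatives with coefficients depending on $t,r$. The
operator $\cE$ preserves each sector. Let $\Pi$ be the $L^2$
projection onto one of them, and let $\tau$ be a test tensor in it.
If $h$ is now any solution of weight $\mu$ obeying (\ref{reg}), then
\be
\langle\cE\Pi h,\tau\rangle=\langle\Pi h,\cE\tau\rangle
=\langle h,\cE\hat\tau\rangle=\langle\cE h,\hat\tau\rangle=0 .
\ee
The first step is (\ref{sym}), and in the third the boundary term is
$O(\theta^\mu)$. So each $\Pi h$ is a solution, and by completeness
$h$ is the sum of these. Also $\Pi\Lie_\xi g=\Lie_{\Pi\xi}g$ for
bounded $\xi$, since the boundary term is $O(\theta^{\mu-1})$.
Regular solutions modulo gauge can therefore be counted one sector
at a time.

Within a sector we use the result of Kodama and Ishibashi
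\cite{KI}, whose derivation needs only the local equations obeyed by
the harmonic, together with $\eta\ne0$ and $\epsilon\ne0$. It states
that solutions of frequency $\omega\neq0$, modulo gauge, correspond
one-to-one to solutions of
\be
\Psi''+(\omega^2-V_s)\Psi=0 .
\label{master}
\ee
A prime denotes $d/dr_*=f\,d/dr$, and
\begin{align}
V_2&=\frac{f}{r^2}\Big[\eta+\frac{n(n-2)}4+\frac{n^2x}4\Big],\nonumber\\
V_1&=\frac{f}{r^2}\Big[\eta+\frac{n(n-2)}4-\frac{3n^2x}4\Big],\nonumber\\
V_0&=\frac{f}{r^2}\frac{Q}{16H^2},\qquad
H=\epsilon+\frac{n(n+1)}2x,
\label{pots}
\end{align}
with
\begin{align}
Q={}&n^4(n+1)^2x^3+4n(n+1)(2n^2-3n+4)\epsilon x^2\nonumber\\
&+n^2(n+1)^2(n-2)(n-4)x^2\nonumber\\
&-12n\big[(n-4)\epsilon+n(n+1)(n-2)\big]\epsilon x\nonumber\\
&+16\epsilon^3+4n(n+2)\epsilon^2 .
\end{align}
Let $\Gamma_{s,\ell}(\omega)$ be the transmission probability of
(\ref{master}). We arrive at the exact graviton spectrum for
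$0<B<1$,
\be
G_B=G^{(0)}+2\sum_{m=1}^\infty\sum_{k=0}^\infty\sum_{s=0}^2
c_sa_k\,\Gamma_{s,\,k+m/B}\, ,
\label{GB}
\ee
where $G^{(0)}$ is the $m=0$ part of the Schwarzschild spectrum
$G_1$. The latter is the sum over the round-sphere harmonics with
$\ell\ge2$, since the lower ones do not radiate \cite{KI,CCG}.

To take limits in (\ref{GB}) we need two facts about
$\Gamma_{s,\ell}$. The first is that at fixed $\omega>0$ it is
continuous in $\ell$ for $\ell\ge1$, including the endpoint. Every
monomial of $Q$ has degree at least two in $(\epsilon,x)$, so
$r^2V_s/f$ is bounded uniformly for $\ell$ in bounded subsets of
$[1,\infty)$. As $\int fr^{-2}dr_*=1$, dominated convergence makes
$V_s$ continuous in $\ell$ in $L^1(dr_*)$. The Volterra series for
the scattering solutions are then continuous too.

The second is a bound on the tail. There are constants $C$ and
$L_0$, depending only on $n$, such that
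\be
\Gamma_{s,\ell}\le C\Big(2+\frac1{2\omega}\Big)^{-2\ell/3}
\quad\text{for }\ell\ge L_0(1+\omega).
\label{tail}
\ee
To prove it, write $V_s=(1-x)x^{2/(n-1)}[\eta+R(x)]$. The function
$R$ and its first two derivatives are bounded on $[0,1]$ uniformly
in $\ell\ge2$. For $s=0$ this holds because the $\epsilon^3$ terms
cancel in $Q-16\eta H^2$. So for large $\ell$, $\ln V_s$ is concave
in $x$, and there is a single barrier, with turning points
$r_{*1}<r_{*2}$. Take the solution with $\Psi\to e^{-i\omega r_*}$
at the horizon, and put $J=|\Psi'|^2+(\omega^2-V_s)|\Psi|^2$. Then
$J'=-V_s'|\Psi|^2$, while $J(-\infty)=2\omega^2$ and
$J(\infty)\le4\omega^2/\Gamma$. Hence
\be
|\Psi'(r_{*1})|^2\le2\omega^2,\qquad
|\Psi'(r_{*2})|^2\le4\omega^2/\Gamma .
\ee
Let $F$ be the real solution with $F=1$, $F'=0$ at $r_{*1}$, so that
$F\Psi'-F'\Psi=\Psi'(r_{*1})$ everywhere. Multiply this by
$\bar\Psi'$ at $r_{*2}$ and take the imaginary part. Since
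$|{\rm Im}\,\Psi\bar\Psi'|=\omega$, we get
\be
\Gamma\le 8\omega^2/F'(r_{*2})^2 .
\label{barrier}
\ee
Choose $r_*=2$ at $r=2$, so that $r\le r_*$ further out, and put
$\rho=4+1/\omega$ and $\kappa=\ell/3$. For large $L_0$ we have
$V_s-\omega^2\ge\kappa^2/r_*^2$ on $2\le r_*\le\rho$, because there
$f\ge1/2$ and $\omega r\le4\ell/L_0$. Comparing $F$ with
$\cosh[\kappa\ln(r_*/2)]$ gives
$F'(r_{*2})\ge(\kappa/\rho)\sinh[\kappa\ln(\rho/2)]$. Since
$\omega\rho/\kappa\le12/L_0$, (\ref{barrier}) implies (\ref{tail}).

Every mode has $\ell\ge|m|+k$, so the number of modes with
$\ell\le L$ is $O(L^n)$ uniformly in $B$. By (\ref{tail}), the sum
(\ref{GB}) converges uniformly in $B$ and is $O((1+\omega)^n)$. Thus
$P(B)$ is continuous for $0<B<1$, and limits in $B$ can be taken
inside both the sum and the integral.

We can now send the tension to zero. The terms with $|m|\ge2$
become the corresponding terms of $G_1$. For $|m|=1$ there is a
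surplus. It consists of the scalar and vector modes with $k=0$,
which have no radiating counterpart at $B=1$, and of the tensor
modes by which (\ref{stable}) exceeds (\ref{short}). So
\begin{align}
\lim_{B\to1^-}G_B-G_1={}&2b_0\Gamma_{0,1}+2b_1\Gamma_{1,1}\nonumber\\
&+2\sum_{j\ge2}b_j\,\Gamma_{2,j-1}.
\label{surplus}
\end{align}

The multiplicities $2b_j$ are those of two scalar fields on the
brane. To identify the fields, consider a probe brane in the $B=1$
geometry, displaced to $z=z(y)$. The thermal emission of such
displacements was studied for strings in \cite{FF}. To quadratic
order the Nambu-Goto action is
\be
-\frac\lambda2\int dt\,dr\,d\Omega_{n-2}\,r^{n-2}
\big[r^2\partial^a\bar z\,\partial_az-(n-2)|z|^2\big].
\ee
Put $z=r^{-n/2}\Psi(r)Y_je^{-i\omega t}$, with $Y_j$ a harmonic on
$S^{n-2}$. The field equation is (\ref{master}) with a potential
$V^{\rm br}_j$, given by the formula for $V_2$ with
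\be
\eta=j(j+n-3)-(n-2)=(j-1)(j+n-2).
\ee
For $j\ge2$ this is exactly $V_2$ at $\ell=j-1$. For $j=0$, setting
$\epsilon=0$ in (\ref{pots}) gives
\be
V_0\big|_{\ell=1}=\frac{f}{4r^2}\big[(n-2)(n-4)+n^2x\big]=V^{\rm br}_0 .
\label{swave}
\ee
For $j=1$, with $U=nf/2r$,
\be
V_1\big|_{\ell=1}=U^2-U',\qquad V^{\rm br}_1=U^2+U' .
\ee
The map $\Psi\mapsto\Psi'+U\Psi$ takes solutions for the first of
these potentials to solutions for the second. As $U$ vanishes at
both ends, it multiplies each asymptotic amplitude by $\pm i\omega$,
and the transmission probabilities agree.

The three kinds of terms in (\ref{surplus}) thus combine into the
partial waves of the two bending fields. If $\Gamma^{\rm br}_j$ are
their transmission probabilities and $P_{\rm br}>0$ is their total
Hawking power, then at every frequency and in every dimension
\begin{align}
\lim_{B\to1^-}G_B&=G_1+2\sum_{j\ge0}b_j\Gamma^{\rm br}_j ,\nonumber\\
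\lim_{B\to1^-}P(B)&=P(1)+P_{\rm br}.
\label{main}
\end{align}
This is our main result. It implies that $P(B)>P(1)$ on some
interval $B_0<B<1$. The same is true at fixed mass and $M_*$, where
$r_h\propto B^{-1/(n-1)}$ and the power only acquires the continuous
factor $B^{2/(n-1)}$. At large tension the suppression found in
\cite{DKSS} survives. For $B=1/2,1/3,\dots$ the sum (\ref{GB}) is a
proper subsum of $G_1$, and as $B\to0$ it tends to $G^{(0)}<G_1$. So
the graviton power is not monotonic in the tension on $0<B\le1$.

The jump is not small. Any integrable potential obeys
$\Gamma\ge{\rm sech}^2(I/2\omega)$, with $I=\int|V|dr_*$
\cite{Visser}, and so $\Gamma\ge e^{-I^2/4\omega^2}$. The power in
one channel is then at least
\be
\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,
e^{-\beta\omega-I^2/4\omega^2}
\ge\frac{3}{\pi\beta^2}\,e^{-2\psi(4)-\beta^2I^2/24}.
\ee
Here we used Jensen's inequality for the probability measure
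$v^3e^{-v}dv/6$, $v=\beta\omega$, in which $\ln v$ has mean
$\psi(4)=1.2561\ldots$ and $v^{-2}$ has mean $1/6$. In $6D$ two
channels have the potential (\ref{swave}), with $I=1$. In $4D$,
where the brane is a cosmic string, four channels have it, with
$I=1/2$. These alone give
\begin{align}
P_{\rm br}&>4.2\times10^{-3}\,r_h^{-2}\qquad(D=6),\nonumber\\
P_{\rm br}&>3.7\times10^{-4}\,r_h^{-2}\qquad(D=4).
\end{align}
The numerical values of $P(1)$ in \cite{CCG}, quoted there to $5\%$,
are $1.52\times10^{-5}r_h^{-2}$ in $4D$ and $1036$ times that in
$6D$. By these values, an arbitrarily small tension raises the
graviton power by more than $25\%$ in $6D$, and more than twentyfold
in $4D$.

For soft gravitons we can find the exact range of tensions in which
emission is enhanced. We claim that for each real $\ell>1$
\be
\Gamma_{s,\ell}\simeq K_{s,\ell}\,\omega^{2\ell+n}\quad(\omega\to0),
\qquad 0<K_{s,\ell}<\infty .
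\label{soft}
\ee
This power law is familiar from matched expansions \cite{CCG,AS2}.
To establish it for all three types, put $\nu=\ell+(n-1)/2$. The
potential decays exponentially at the horizon, and at infinity it is
$(\nu^2-\frac14)r_*^{-2}+O(r_*^{-3}\ln r_*)$. The remainder has a
finite first moment, so the usual Volterra equations for the Jost
solutions have limits as $\omega\to0$ \cite{Newton}. The solution
ingoing at the horizon tends to the static solution $u_h$ with
$u_h(-\infty)=1$. The solution outgoing at infinity, multiplied by
$\omega^{\nu-1/2}$, tends to a nonzero multiple of the static
solution $u_\infty\simeq r_*^{1/2-\nu}$. Since $\Gamma$ is
$4\omega^2$ divided by the squared modulus of the Wronskian of the
two Jost solutions, (\ref{soft}) holds provided that $u_h$ and
$u_\infty$ are independent.

For this we adapt the stability argument of \cite{IK}, from which we
take the function for $s=0$. Let $\Phi=r^{1/2-\nu}$ for $s=1,2$, and
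$\Phi=r^{1/2-\nu}/H$ for $s=0$. Substitution gives
$V_s-\Phi''/\Phi=fxZ_s/r^2$, where
\begin{align}
Z_2&=(\ell+n-1)^2,\qquad Z_1=(\ell-1)(\ell+2n-1),\nonumber\\
HZ_0&=\tfrac12n(n+1)\ell^2x\nonumber\\
&\quad+\ell(\ell-1)\big[n^2+n(3\ell-2)+(\ell-1)^2\big].
\end{align}
All three are positive for $\ell>1$. The quantity
$\Phi^2(u_h/\Phi)'$ vanishes at the horizon and has derivative
$(V_s-\Phi''/\Phi)\Phi u_h$. So $u_h$ stays positive and this
quantity increases. It would tend to zero at infinity if $u_h$ were
a multiple of $u_\infty$, and so (\ref{soft}) is proved. The same
positivity shows that $-d^2/dr_*^2+V_s\ge0$, so none of the new
channels contains an exponentially growing mode.

By (\ref{tail}) and (\ref{soft}), the smallest $\ell$ dominates
(\ref{GB}) as $\omega\to0$. For $B>1/2$ this is $\ell=1/B<2$, which
belongs to the new states, whereas $G_1$ starts at $\ell=2$. Hence
\be
\frac{G_B}{G_1}\simeq C_B\,\omega^{2/B-4}\to\infty
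\qquad\big(\tfrac12<B<1\big),
\ee
with $C_B>0$. For $B\le1/2$ the smallest value is $\ell=2$, but only
some of the quadrupole states remain at that level, and $G_B/G_1$
tends to a constant less than one. So at fixed $r_h$ a positive
tension enhances soft emission exactly when the deficit angle is
less than $\pi$.

To summarize, the graviton spectrum of a black hole on a tense brane
is (\ref{GB}). In $6D$ it amounts to replacing the $|m|=1$ tensor
degeneracy $(L-1)(5L+6)$ of \cite{DKSS} by $5L(L+1)$, and starting
all three types at $L=1$ for $|m|=1$. The scalar and vector
degeneracies of \cite{DKSS} are unchanged, and so are its results
for bulk scalars and gauge bosons. Equation (\ref{main}) explains
where the extra power comes from. On a probe brane the bending
fields are separate species. At nonzero deficit angle they are part
of the gravitational field, and their flux spreads into the bulk
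with an angular density that goes as $\theta^{2/B-4}$ near the
brane. This density is integrable for every $B<1$, and it collapses
onto the brane as $B\to1$, as for the two-dimensional modes of
\cite{FM}. The total luminosity is therefore continuous if the probe
brane is credited with its bending fields, and it is the graviton
share that jumps. Our derivation is for linearized gravity and an
infinitely thin brane. For a brane of finite width and very small
deficit angle we expect much of the extra flux to stay in the core
out to large distances, but we have not analyzed that case. Nor have
we located the tension at which the integrated power falls back to
$P(1)$. At fixed $r_h$ it does so somewhere in $1/2<B<1$, and the
value can be found by evaluating (\ref{GB}) numerically.

\end{document}
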